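\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{redrule}{Rule}[section]
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\medskip}

\newcommand{\FAS}{\textsc{Feedback Arc Set}}
\newcommand{\fas}{\mathbf{FAS}}
\newcommand{\Weak}{\mathrm{Weak}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An almost linear vertex-kernel for Feedback Arc Set\\ in digraphs of bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \FAS{} problem asks whether a digraph can be made acyclic by deleting at most $k$ arcs. It has a kernel with $O(k)$ vertices on tournaments, and no polynomial kernel on general digraphs unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Between these two cases lie the digraphs of independence number at most $\alpha$, for which the best known kernel has size $k^{O(4^\alpha)}$~\cite{LLM+20}. We prove that the exponent need not depend on $\alpha$, and can be taken arbitrarily close to $1$: for all fixed $\alpha$ and $\eps>0$, the problem has a kernel with $O(k^{1+\eps})$ vertices. The algorithm is deterministic and returns an induced subdigraph with the same optimum. It also yields a compression into $O(k^{1+\eps})$ bits. The main step is to compute a set of almost linearly many arcs that contains every optimal solution.
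\end{abstract}

\section{Introduction}

A \emph{kernelization algorithm} for a parameterized problem runs in polynomial time and replaces an instance with parameter $k$ by an equivalent instance, the \emph{kernel}, whose size is bounded by a function of $k$. If the output may be an instance of another problem, one speaks of a \emph{compression}. When a problem has no polynomial kernel in general, one looks for classes of inputs on which it has one. For a hierarchy of classes, the next question is whether the degree of the polynomial must grow along the hierarchy. If it does not, the kernel is called \emph{uniformly polynomial}.

We answer this question for the following problem on dense digraphs.
\begin{itemize}
\item \FAS{}: given a digraph $D$ and a parameter $k$, decide whether $D$ has a \emph{feedback arc set} of size at most $k$, that is, a set $F$ of at most $k$ arcs such that $D-F$ is acyclic.
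\end{itemize}
The \emph{independence number} of a digraph is the largest number of pairwise non-adjacent vertices. Tournaments have independence number $1$. Digraphs of bounded independence number are a standard generalization of tournaments, studied from the algorithmic side by Fradkin and Seymour~\cite{FS15}.

\paragraph{Known results.}
\FAS{} is fixed parameter tractable~\cite{CLL+08}, and it is NP-hard already on tournaments~\cite{Alo06,CTY07}. On tournaments, Bessy et al.~\cite{BFG+11} gave a kernel with $(2+\eps)k$ vertices, and Paul, Perez and Thomass\'e~\cite{PPT11} obtained one with $4k$ vertices from a maximal packing of directed triangles. For the vertex deletion version on tournaments, Bessy, Bougeret, Thilikos and Wiederrecht~\cite{BBTW23} gave a kernel with $k^{1+o(1)}$ vertices.

On general digraphs, Kundu et al.~\cite{KLP+26}, and independently Koana and Kumabe (see~\cite{KLP+26}), recently ruled out polynomial kernels unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Their results are stated for vertex deletion and transfer to arc deletion by splitting every vertex into an arc.

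On digraphs of independence number at most $\alpha$, Misra, Saurabh, Sharma and Zehavi~\cite{MSSZ18} gave a subexponential parameterized algorithm. The work closest to ours is that of Lochet, Lokshtanov, Misra, Saurabh, Sharma and Zehavi~\cite{LLM+20}. They obtained a kernel of size $k^{O(4^\alpha)}$ by keeping a subdigraph that preserves reachability between prescribed vertices under every deletion of $k$ arcs. To our knowledge this bound has not been improved, and the existence of a uniformly polynomial kernel was open.

\paragraph{Contributions.}
We prove that, for all fixed $\alpha$ and $\eps>0$, \FAS{} on digraphs of independence number at most $\alpha$ has a kernel with $O(k^{1+\eps})$ vertices (Theorem~\ref{thm:kernel}) and a compression into $O(k^{1+\eps})$ bits (Corollary~\ref{cor:bits}).

We do not protect the digraph against every set of $k$ arcs. We only locate the optimal solutions. Section~\ref{sec:rule} shows that a small set of arcs containing all of them leads to a small kernel. Section~\ref{sec:mark} gives a marking procedure that turns sets containing most of each optimal solution into a set that misses much less. As in~\cite{PPT11}, the analysis rests on a greedy packing of obstructions. Here the obstructions are paths of unbounded length. We therefore ask for disjointness on only a bounded number of arcs of each path, and we use the independence number to find shortcuts between different paths. Section~\ref{sec:kernel} applies the marking procedure a constant number of times.

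\section{A reduction rule for digraphs of bounded independence number}
\label{sec:rule}

Digraphs have no loops and no parallel arcs, but cycles of length two are allowed. Paths and cycles are directed. We write $\fas(D)$ for the minimum size of a feedback arc set of $D$. For a set $X$ of arcs, $V(X)$ is the set of their ends and $\deg_X(v)$ is the number of arcs of $X$ incident with $v$.

Throughout, $D=(V,A)$ has independence number at most $\alpha$ and comes with a vertex ordering $\sigma$. Let $H$ be the acyclic digraph on $V$ that has an arc $uv$ whenever $u<_\sigma v$ and $u,v$ are adjacent in $D$. Let $B$ consist of the arcs $vu\in A$ with $u<_\sigma v$, together with their reverses. Then $H$ has independence number at most $\alpha$, every cycle of $D$ meets $B$, and
\[
H-B=D-B .
\]
The sets of arcs considered below may contain arcs of both $D$ and $H$. We will use the following standard fact.

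\begin{lemma}[Folklore]\label{lem:dom}
Every $S\subseteq V$ has a subset $K$ of at most $\alpha$ vertices such that each vertex of $S\setminus K$ has an in-neighbour in $K$ in the digraph $H$.
\end{lemma}
\begin{proof}
Scan $S$ in the order $\sigma$ and put a vertex in $K$ if it has no in-neighbour in $K$ so far. The resulting set is independent.
\end{proof}

\subsection{Reduction rule}

\begin{definition}[Envelope]
A set of arcs $P\supseteq B$ is an \emph{envelope} if, for every $Z\subseteq V\setminus V(P)$ with $|Z|\leqslant1$, every minimum feedback arc set of $D-Z$ is contained in $P$. A vertex $z\notin V(P)$ is \emph{separating} if there are $x,y\in V(P)$ such that $x$ reaches $y$ in $H-P$ but not in $H-P-z$.
\end{definition}

\begin{redrule}\label{rule:delete}
Given an envelope $P$, delete one vertex that is neither in $V(P)$ nor separating.
\end{redrule}

\begin{lemma}\label{lem:sound}
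Rule~\ref{rule:delete} does not change $\fas(D)$.
\end{lemma}
\begin{proof}
Let $z$ be the deleted vertex and let $F\subseteq P$ be a minimum feedback arc set of $D-z$. Suppose that $D-F$ has a cycle. This cycle contains $z$ and an arc of $B\subseteq P$. Its maximal subpath through $z$ that avoids $P$ joins two vertices of $V(P)$. As $z$ is not separating, this subpath can be replaced by a path of $H-P-z$. We obtain a closed walk in $D-z-F$, a contradiction. Hence $\fas(D)\leqslant\fas(D-z)$, and the reverse inequality is clear.
\end{proof}

\begin{lemma}\label{lem:separating}
There are at most $\alpha(2\alpha+1)(2|V(P)|+1)$ separating vertices.
\end{lemma}
\begin{proof}
Order the separating vertices by reachability in $H-P$. No arc of $P$ is incident with them, so every antichain is independent. By Dilworth's theorem they are covered by $\alpha$ chains.

Let $z_1,\dots,z_N$ be a chain. For each $x\in V(P)$, select the first $z_i$ that $x$ reaches and the last $z_i$ that reaches $x$, when they exist. At most $2|V(P)|$ vertices are selected. It thus suffices to show that among any $2\alpha+1$ consecutive vertices $z_i,\dots,z_{i+2\alpha}$, one is selected.

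Suppose not. Two of $z_i,z_{i+2},\dots,z_{i+2\alpha}$ are adjacent, say $z_a$ and $z_b$ with $a+2\leqslant b$. Let $x,y$ witness that $z_{a+1}$ is separating. The first vertex of the chain that $x$ reaches is selected and has index at most $a+1$. Its index is therefore less than $i$, and $x$ reaches $z_a$. Likewise $z_b$ reaches $y$. Together with the arc $z_az_b$, this gives a path from $x$ to $y$ in $H-P$. The path avoids $z_{a+1}$ because $z_a<_\sigma z_{a+1}<_\sigma z_b$, a contradiction.
\end{proof}

\subsection{Weak arcs}

Shortest paths of $H$ have bounded length, but this may fail once arcs are removed. The next two lemmas show that few further arcs are responsible for the failure.

\begin{definition}[Weak arc]
Let $w:V\to\{0,1,2,\dots\}$, let $xy$ be an arc of $H$, and put $d=\max\{w(x),w(y)\}$. A \emph{middle vertex} of $xy$ is a vertex $v$ with $w(v)\leqslant d$ such that $xv$ and $vy$ are arcs of $H$. The arc $xy$ is \emph{weak} if it has fewer than $(\alpha^2+3)d$ middle vertices. The set of weak arcs is denoted by $\Weak(w)$.
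\end{definition}

\begin{lemma}\label{lem:weak}
$|\Weak(w)|\leqslant 2\alpha(\alpha^2+3)\sum_{v}w(v)$.
\end{lemma}
\begin{proof}
Fix $x$ and let $S$ be the set of vertices $y$ such that $xy$ is weak and $w(y)\leqslant w(x)$. Every in-neighbour of $y$ in $S$ is a middle vertex of $xy$. So all in-degrees of $H[S]$ are less than $(\alpha^2+3)w(x)$. Colouring $S$ greedily along $\sigma$ gives $|S|\leqslant\alpha(\alpha^2+3)w(x)$. Weak arcs whose head has the larger weight are counted symmetrically.
\end{proof}

\begin{lemma}\label{lem:short}
Let $X$ be a set of arcs. If $x$ reaches $y$ in $H-X-\Weak(\deg_X)$, then $H-X$ has a path of length at most $3\alpha$ from $x$ to $y$.
\end{lemma}
\begin{proof}
Measure distances from $x$ in $H-X$, and suppose that $y$ is at distance more than $3\alpha$. The given path then contains arcs $u_0v_0,\dots,u_\alpha v_\alpha$, in this order, with $u_i$ at distance $3i$ and $v_i$ at distance $3i+1$. Put $d_i=\max\{\deg_X(u_i),\deg_X(v_i)\}$. If $d_i=0$, let $M_i=\{u_i\}$. Otherwise let $M_i$ be the set of middle vertices $v$ of $u_iv_i$ with $u_iv,vv_i\notin X$, so that $|M_i|\geqslant(\alpha^2+1)d_i$.

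The vertices of $M_i$ have $X$-degree at most $d_i$ and are at distance $3i$ or $3i+1$. For $i<j$, the set $M_i$ precedes $M_j$ in $\sigma$. Hence every arc of $H$ between $M_i$ and $M_j$ belongs to $X$.

Choose one vertex in each $M_i$, uniformly and independently. If $i\neq j$ and $d_i\leqslant d_j$, the vertices chosen in $M_i$ and $M_j$ are adjacent with probability at most $d_i/|M_j|\leqslant1/(\alpha^2+1)$. Since $\binom{\alpha+1}{2}<\alpha^2+1$, some choice is an independent set of size $\alpha+1$, a contradiction.
\end{proof}

\section{Locating the optimal solutions}
\label{sec:mark}

Let $\kappa\geqslant|B|$ be an integer, sufficiently large in terms of $\alpha$, and set
\[
R=4^\alpha,\qquad r=20R,\qquad \Gamma=\big\lceil2^{\sqrt{\log\kappa}}\big\rceil .
\]
We write $f\lesssim g$ for $f\leqslant(\log\kappa)^{O(1)}g$, where the constant depends only on $\alpha$. The number $\Gamma$ is $\kappa^{o(1)}$, and it grows faster than any factor hidden by $\lesssim$.

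\subsection{The marking procedure}

A \emph{forward search} is given a set $Y$ of forbidden arcs, an integer \emph{cap} $d$, and a number of \emph{rounds} for each vertex. It starts with $Q=\emptyset$, performs all the rounds in an arbitrary order, and returns $Q$. A round from a vertex $x$ works as follows.
\begin{enumerate}[(i)]
\item Let $S$ be the set of vertices $v\neq x$ with $\deg_Q(v)<d$ that $x$ reaches by a path of length at most $3\alpha$ in $H-Y-Q$.
\item Take $K\subseteq S$ as in Lemma~\ref{lem:dom}. Its vertices are the \emph{hubs} of the round.
\item Choose one such path from $x$ to each hub, and add the arcs of these paths to $Q$.
\end{enumerate}
A round adds at most $3\alpha^2$ arcs. Within one search, different rounds add disjoint sets of arcs, and each vertex is a hub at most $d$ times. A \emph{backward search} is a forward search with all arcs reversed.

The \emph{marking procedure} takes sets of arcs $Y_0,\dots,Y_r\supseteq B$ and positive integers $C_0,\dots,C_r$, with $|Y_j|,C_j\leqslant\kappa^2$. It builds sets $B=U_0\subseteq U_1\subseteq\dots\subseteq U_{r+1}$ and returns $P=U_{r+1}$. We write
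\[
w_j=\deg_{U_j}\qquad\text{and}\qquad\rho_j=C_jw_j+\deg_{Y_j}.
\]
At \emph{stage} $j\in\{0,\dots,r\}$, for every power of two $d\leqslant8\kappa$, it runs one forward and one backward search with forbidden set $Y_j$, cap $d$, and $\Gamma^8\rho_j(x)$ rounds from each vertex $x$. With $Q_j$ the union of the returned sets, it puts
\[
U_{j+1}=U_j\cup Y_j\cup Q_j\cup\Weak(\deg_{Y_j\cup Q_j})\cup\Weak(\Gamma^8\rho_j).
\]
By Lemma~\ref{lem:weak},
\begin{equation}\label{eq:size}
|U_{j+1}|\leqslant\Gamma^9\,(C_j|U_j|+|Y_j|).
\end{equation}

\begin{lemma}[Marking]\label{lem:main}
Let $Z\subseteq V\setminus V(P)$ with $|Z|\leqslant1$, and let $F$ be a minimum feedback arc set of $D-Z$. Then
\[
|F\setminus P|\leqslant\Gamma^2\,W,\qquad\text{where}\quad W=\max_{0\leqslant j\leqslant r}\frac{|F\setminus Y_j|}{C_j}.
\]
\end{lemma}

The gain comes from comparing this bound with~\eqref{eq:size}: the factor $C_j$ divides the error $|F\setminus Y_j|$, but it does not multiply the size $|Y_j|$.

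The rest of this section proves Lemma~\ref{lem:main}. Fix $Z$ and $F$, and assume for a contradiction that $|F\setminus P|>\Gamma^2W$. Let $\tau$ number the vertices of $D-Z-F$ in a topological order. By minimality, $F$ is exactly the set of arcs $uv$ of $D-Z$ with $\tau(u)>\tau(v)$. Consequently, every arc $uv$ of $H-Z$ with $\tau(u)>\tau(v)$ lies in $F\cup B$. A round is \emph{hit} if it adds an arc of $F$, and \emph{intact} otherwise.

\begin{lemma}\label{lem:rounds}
Let $j\leqslant r$, let $d\leqslant8\kappa$ be a power of two, and let $v\notin Z$ satisfy $w_{j+1}(v)<d$. In the forward search of stage $j$ with cap $d$, at most $d\cdot\deg_{F\cup B}(v)$ intact rounds start from vertices $x\notin Z$ that satisfy $\tau(x)>\tau(v)$ and reach $v$ in $H-U_{j+1}$.
\end{lemma}
\begin{proof}
Consider such a round. By Lemma~\ref{lem:short}, $x$ reaches $v$ in at most $3\alpha$ steps in $H-Y_j-Q_j$. Since also $\deg_{Q_j}(v)<d$, the vertex $v$ belongs to the set $S$ of the round. The paths added by the round avoid $B$, $Z$ and $F$, so each of its hubs $y$ satisfies $\tau(y)>\tau(x)>\tau(v)$. Thus $v$ is not a hub, and some hub $y$ has an arc $yv$ in $H$. This arc lies in $F\cup B$. Each such $y$ is a hub at most $d$ times.
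\end{proof}

\subsection{Packing conflicts}

We greedily build $m=\lceil|F\setminus P|/(6r+6)\rceil$ objects called \emph{conflicts}. They serve only in the analysis. Note that $\Gamma W<m\leqslant\kappa$. Each conflict will have a \emph{signature} of at most $2r+2$ arcs, and the signatures will be pairwise disjoint.

Suppose that fewer than $m$ conflicts have been built, and let $X$ be the union of their signatures. For $j\leqslant r$, a vertex $v$ is \emph{$j$-open} if $\deg_X(v)<\Gamma^3w_j(v)$. A $j$-open vertex is also $j'$-open for $j\leqslant j'\leqslant r$. Let $X'$ be the set of arcs that, for some $j\leqslant r$, belong to $U_j$ and have an end that is not $j$-open. Considering for each vertex the largest $j$ for which it is not $j$-open, we get $|X'|\leqslant\sum_v\deg_X(v)=2|X|$.

Hence $|X\cup X'|\leqslant(6r+6)(m-1)<|F\setminus P|$. As $F$ is minimum, $D-Z$ has a cycle that avoids $(F\cap P)\cup X\cup X'$. This cycle has the following property for every $j\leqslant r$:
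\begin{equation}\label{eq:cycle}
\text{if an arc $uv$ of the cycle is in $U_j$, then $u$ and $v$ are $j$-open and $\tau(u)<\tau(v)$.}
\end{equation}

The cycle meets $B=U_0$, so it has at least two $0$-open vertices. It therefore has a subpath $I_0$ from a $0$-open vertex $a_0$ to a $0$-open vertex $b_0$, with $\tau(a_0)>\tau(b_0)$ and with no $0$-open internal vertex. Put $\theta=\tau(a_0)-\frac12$. Call a vertex $v$ \emph{high} if $\tau(v)>\theta$, and \emph{low} otherwise. For $j=1,\dots,r$, choose a subpath $I_j$ of $I_{j-1}$ that goes from a high $j$-open vertex $a_j$ to a low $j$-open vertex $b_j$ and has no $j$-open internal vertex.

The new conflict is $\pi=(\theta,I_0,\dots,I_r)$. Its signature consists of the first arc $a_ja'_j$ and the last arc $b'_jb_j$ of every $I_j$. By~\eqref{eq:cycle}, whether $I_j$ has one arc or more,
\begin{equation}\label{eq:avoid}
\text{$I_j$ is a path of $H-U_j$.}
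\end{equation}
The symbols $a_j,a'_j,b'_j,b_j$ are called \emph{positions}, and $p(\pi)$ is the vertex of $\pi$ at position $p$. We abbreviate $a_r,a'_r,b'_r,b_r$ to $s,s',t',t$. For a vertex of a conflict, being $j$-open always refers to the moment when that conflict was built.

Once all $m$ conflicts are built, let the \emph{load} $\ell(v)$ be the number of signature arcs incident with $v$. Then $\ell(v)\leqslant2\kappa$ and $\sum_v\ell(v)=O(m)$. At most $\ell(v)$ conflicts have $v$ at one of their positions. By the definition of openness,
\begin{equation}\label{eq:closed}
w_j(v)\leqslant\ell(v)/\Gamma^3\qquad\text{if $v$ is not $j$-open in some conflict.}
\end{equation}

We next pass to conflicts that all look alike. To \emph{round} a positive integer is to replace it by the largest power of two not exceeding it; zero is rounded to zero. The \emph{type} of $\pi$ records, for all positions $p$ and all $j\leqslant r$:
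\begin{itemize}
\item the rounded values of $\ell(p(\pi))$, $w_j(p(\pi))$ and $\rho_j(p(\pi))$;
\item whether $p(\pi)$ is high, and whether it is $j$-open;
\item which positions hold the same vertex, and which of the arcs $a_ia'_i$ and $b'_ib_i$ lie in $U_j$.
\end{itemize}
All the numbers involved are at most $\kappa^{O(1)}$, so there are $(\log\kappa)^{O(1)}$ types. Let $\A$ be the set of conflicts of a most frequent type, so that $m\lesssim|\A|$. We may now speak of high, low and $j$-open positions. We write $\ell_p$ and $\rho_{j,p}$ for the rounded values of $\ell$ and $\rho_j$ at position $p$.

Fix a total order $\preceq$ on $\A$ along which $\theta$ is non-decreasing. For $\pi\in\A$, let
\[
N^+_p(\pi)=\{\pi'\in\A:\ p(\pi')=p(\pi),\ \pi'\succeq\pi\},
\]
and define $N^-_p(\pi)$ in the same way with $\pi'\preceq\pi$. Let $\delta_j(v)$ be the sum of $\deg_{F\setminus Y_j}(v)$ and the number of hit rounds from $v$ in all the searches of stage $j$. A vertex $v$ is \emph{damaged} if $\delta_j(v)>C_j\ell(v)$ for some $j\leqslant r$.

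\begin{definition}[Clean conflict]
A conflict $\pi\in\A$ is \emph{clean} if, for every position $p$, the vertex $p(\pi)$ is not damaged and both $N^+_p(\pi)$ and $N^-_p(\pi)$ have size at least $\ell_p/\Gamma$.
\end{definition}

\begin{lemma}\label{lem:clean}
The proportion of conflicts of $\A$ that are not clean is $\lesssim1/\Gamma$. Moreover, if $\pi$ is clean, $v=p(\pi)$ and $j\leqslant r$, then
\begin{align}
\deg_{F\cup B}(v)&\leqslant\rho_j(v)+C_j\ell(v),\label{eq:deg}\\
\ell(v)&\leqslant2\Gamma^4w_j(v)\qquad\text{if $p$ is $j$-open.}\label{eq:open}
\end{align}
\end{lemma}
\begin{proof}
Each search of stage $j$ has at most $|F\setminus Y_j|$ hit rounds, so $\sum_v\delta_j(v)\lesssim C_jW$. The damaged vertices thus have total load $\lesssim W<m/\Gamma$. Next, only $O(m/\ell_p)$ vertices occur at position $p$ in $\A$. For each of them, fewer than $2\ell_p/\Gamma$ conflicts violate the condition on $N^+_p$ or $N^-_p$. This proves the first assertion.

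Inequality~\eqref{eq:deg} holds because $B\subseteq Y_j$ and $v$ is not damaged. For~\eqref{eq:open}, every conflict of $N^+_p(\pi)$ increased $\deg_X(v)$ at a time when $\deg_X(v)<\Gamma^3w_j(v)$. Hence $\ell_p/\Gamma\leqslant\Gamma^3w_j(v)$, while $\ell(v)<2\ell_p$.
\end{proof}

\begin{lemma}\label{lem:long}
In the conflicts of $\A$, the path $I_r$ has at least two arcs.
\end{lemma}
\begin{proof}
Otherwise take a clean conflict, with $I_r=xy$, and let $\rho=\max\{\rho_r(x),\rho_r(y)\}$. Both $x$ and $y$ are $r$-open, so $\rho>0$. Since $\tau(x)>\tau(y)$, the arc $xy$ is in $F$. It lies on a cycle avoiding $F\cap P$, so it is not in $P$, and in particular not in $\Weak(\Gamma^8\rho_r)$. It therefore has at least $\Gamma^8\rho$ middle vertices $v$ outside $Z$. For each of them, $xv$ or $vy$ lies in $F\cup B$. But~\eqref{eq:deg} and~\eqref{eq:open} give $\deg_{F\cup B}(x)+\deg_{F\cup B}(y)\leqslant2(1+2\Gamma^4)\rho$, a contradiction.
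\end{proof}

\subsection{Recombining conflicts}

To contradict Lemma~\ref{lem:rounds}, we need many high $j$-open vertices that reach one vertex while avoiding $U_{j+1}$. Property~\eqref{eq:avoid} only gives paths avoiding $U_j$. We close this gap by combining parts of different conflicts.

Let $p_1,\dots,p_c$ be positions, with $c\leqslant2R+2$. The \emph{walk} with steps at $p_1,\dots,p_c$ is the random sequence $\pi^0,\dots,\pi^c$ in which $\pi^0$ is uniform in $\A$ and $\pi^i$ is uniform in $N^+_{p_i}(\pi^{i-1})$. The walk is \emph{clean} if all its conflicts are clean.

\begin{lemma}\label{lem:walk}
Every walk has the following properties.
\begin{enumerate}[(a)]
\item It is clean with probability $1-o(1)$.
\item Suppose that $(p_{i+1},p_{i+2})=(a'_j,a_j)$, and let $i'\geqslant i+2$ and $\pi'\in\A$. Conditioned on $\pi^0,\dots,\pi^i$, the probability that the walk is clean and $\pi^{i'}=\pi'$ is $\lesssim\Gamma^2/(\ell_{a_j}\ell_{a'_j})$.
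\item Suppose that $(p_1,p_2)=(s',s)$ and $i\geqslant2$. Let $E\subseteq\A\times\A$ be such that, with probability at least $1/(2R)$, the walk is clean and $(\pi^0,\pi^i)\in E$. Then for some clean $\pi$, at least $\ell_s\ell_{s'}/\Gamma^3$ clean conflicts $\pi'\succeq\pi$ satisfy $(\pi,\pi')\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $\pi'$ and $p$, the conflicts $\pi$ with $\pi'\in N^+_p(\pi)$ have pairwise distinct values of $|N^+_p(\pi)|$. Thus one step multiplies the largest point mass of any measure on $\A$ by at most $1+\frac12+\dots+\frac1m\lesssim1$. With Lemma~\ref{lem:clean}, this gives (a).

In (b), the signature of $\pi^{i+1}$ contains the arc from $a_j(\pi^{i+2})$ to $a'_j(\pi^i)$. Signatures are disjoint, so $\pi^i$ and $\pi^{i+2}$ determine $\pi^{i+1}$. Hence the conditional probability that $\pi^i$ and $\pi^{i+1}$ are clean and $\pi^{i+2}$ is a prescribed conflict is at most $\Gamma^2/(\ell_{a_j}\ell_{a'_j})$. The remaining steps increase this bound by a factor $\lesssim1$.

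For (c), fix a value $\pi$ of $\pi^0$ for which the event has conditional probability at least $1/(2R)$. By (b), each $\pi'$ contributes $\lesssim\Gamma^2/(\ell_s\ell_{s'})$ to this probability.
\end{proof}

\begin{definition}[Good stage]
A stage $j<r$ is \emph{left-good} if there are a high $j$-open position $p$, a clean conflict $\pi$, and at least $\ell_s\ell_{s'}/\Gamma^3$ clean conflicts $\pi'\succeq\pi$ such that $p(\pi')$ reaches $s'(\pi)$ in $H-U_{j+1}$.
\end{definition}

The whole setting is symmetric under reversing all arcs and the orders $\sigma$, $\tau$ and $\preceq$. This exchanges forward and backward searches, high and low vertices, and the pairs $(s,s')$ and $(t,t')$. \emph{Right-good} stages are defined through this symmetry.

Divide the stages $0,\dots,r-1$ into $4R$ \emph{blocks} of five consecutive stages. A block is \emph{left-bad} if at least two of its stages are not left-good. \emph{Right-bad} blocks are defined likewise.

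\begin{lemma}\label{lem:good}
Fewer than $2R$ blocks are left-bad, and fewer than $2R$ blocks are right-bad.
\end{lemma}
\begin{proof}
By symmetry we only consider left-bad blocks.

\begin{claim}\label{cl:move}
If the block starting at stage $j$ is left-bad, then $a_j$ and $a_{j+5}$ hold different vertices.
\end{claim}
\begin{proofclaim}
Suppose not, and take the walk with steps at $s',s$. The vertex $a_j(\pi^2)$ reaches $s(\pi^2)=s(\pi^1)$ along the path $I_{j+5}$ of $\pi^2$. The first arc of the path $I_r$ of $\pi^1$ then leads to $s'(\pi^1)=s'(\pi^0)$. By~\eqref{eq:avoid}, all these arcs avoid $U_{j+5}$. Lemma~\ref{lem:walk}(a) and (c) show that the five stages of the block are left-good, with $p=a_j$.
\end{proofclaim}

Suppose that there are $2R$ left-bad blocks. Keep every second one, and let $j_1<\dots<j_R$ be the first stages of the kept blocks. Write $x_h=a_{j_h}$ and $y_h=a'_{j_h}$. We apply Claim~\ref{cl:move} to both the kept and the skipped blocks. It shows that in every conflict of $\A$, the arcs $x_1y_1,\dots,x_Ry_R,ss'$ are distinct and appear in this order. It also shows that, for $g<h$, the positions $x_h$ and $y_h$ are internal to $I_{j_g+5}$. They are thus not $(j_g+5)$-open.

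Take the walk with steps at $s',s,y_R,x_R,\dots,y_1,x_1$, and let $\pi_h$ be the conflict reached by the step at $y_h$. Consecutive conflicts of the walk share the vertex at which the step is taken. Their paths can therefore be joined into one path of $H$ that traverses the arcs $x_h(\pi_h)y_h(\pi_h)$ for $h=1,\dots,R$ and ends at $s'(\pi^0)$. By~\eqref{eq:avoid}, the part of this path from $x_h(\pi_h)$ onwards avoids $U_{j_h}$.

Colour a pair $g<h$ red if $\ell_{y_g}\geqslant\ell_{x_h}$, and blue otherwise. Since $R=4^\alpha$, Ramsey's theorem gives a set $J$ of $\alpha+1$ indices whose pairs all have the same colour. For $h\in J$, let $u_h=x_h(\pi_h)$ if this colour is red, and $u_h=y_h(\pi_h)$ if it is blue.

\begin{claim}\label{cl:chord}
For $g<h$ in $J$, the probability that the walk is clean and $u_gu_h\in U_{j_g+5}$ is $o(1)$.
\end{claim}
\begin{proofclaim}
In the red case, condition on the walk before the step at $y_g$, and assume that it is clean so far. This fixes $u_h$, which by~\eqref{eq:closed} has at most $2\ell_{x_h}/\Gamma^3$ neighbours in $U_{j_g+5}$. The step chooses uniformly among at least $\ell_{y_g}/\Gamma$ conflicts. These have distinct vertices at position $x_g$, since their signatures are disjoint. The probability is thus at most $2\ell_{x_h}/(\Gamma^2\ell_{y_g})\leqslant2/\Gamma^2$.

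In the blue case, condition on the walk before the step at $y_h$. This fixes $u_h$, which has at most $2\ell_{y_h}/\Gamma^3$ neighbours in $U_{j_g+5}$. At most $4\ell_{y_g}\ell_{y_h}/\Gamma^3$ conflicts of $\A$ have one of these neighbours at position $y_g$. By Lemma~\ref{lem:walk}(b), the probability is
\[
\lesssim\ \frac{\ell_{y_g}\ell_{y_h}}{\Gamma^3}\cdot\frac{\Gamma^2}{\ell_{x_h}\ell_{y_h}}\ \leqslant\ \frac1\Gamma .
\]
Both bounds are $o(1)$.
\end{proofclaim}

The $\alpha+1$ vertices $u_h$ are distinct and lie in order on a path of $H$. So $u_gu_h$ is an arc of $H$ for some $g<h$ in $J$. By Claim~\ref{cl:chord} and Lemma~\ref{lem:walk}(a), with probability at least $\frac12$ the walk is clean and this arc is not in $U_{j_g+5}$. Hence there is a fixed $g$ such that, with probability at least $1/(2R)$, the walk is clean and $u_g$ reaches $s'(\pi^0)$ in $H-U_{j_g+5}$.

Let $j$ be a stage of the block starting at $j_g$. Lemma~\ref{lem:walk}(c) shows that $j$ is left-good in each of the following cases, which depend only on the type.
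\begin{itemize}
\item The colour is red. Take $p=x_g$.
\item The colour is blue and $x_gy_g\notin U_{j+1}$. Take $p=x_g$ and prepend the arc $x_gy_g$ to the path.
\item The colour is blue and $x_gy_g\in U_j$. Then $y_g$ is high and $j$-open by~\eqref{eq:cycle}. Take $p=y_g$.
\end{itemize}
At most one stage $j$ has $x_gy_g\in U_{j+1}\setminus U_j$. So this block is not left-bad, a contradiction.
\end{proof}

\subsection{Counting intact rounds}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $u\in\{s',t'\}$ minimize $\ell_u$, and put $d=4\ell_u$. This is a power of two and is at most $8\kappa$. By Lemma~\ref{lem:good}, some block is neither left-bad nor right-bad, so at least three stages are both left-good and right-good. At each of the positions $s$ and $t$, the inequalities $w_j<d\leqslant w_{j+1}$ hold for at most one $j$, which is determined by the type. We can therefore fix a stage $j<r$ that is left-good and right-good and satisfies
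\begin{equation}\label{eq:cross}
w_j<d\ \Longrightarrow\ w_{j+1}<d\qquad\text{at the positions $s$ and $t$.}
\end{equation}

For a position $p$, put $\mu_p=C_j\ell_p+\rho_{j,p}$. Let $q\in\{s,t,u\}$ minimize $\mu_q$.

\begin{claim}\label{cl:target}
Every $\pi\in\A$ satisfies $w_{j+1}(q(\pi))<d$.
\end{claim}
\begin{proofclaim}
By Lemma~\ref{lem:long}, the position $u$ is internal to $I_r$. So~\eqref{eq:closed} gives $w_r(u(\pi))<d/\Gamma^3$, which settles the case $q=u$. Since $U_j\cup Y_j\subseteq U_r$, it also gives $\rho_{j,u}\leqslant2C_jd/\Gamma^3$, and hence $\mu_u<C_jd/2$. If $q\in\{s,t\}$, then $C_jw_j(q(\pi))\leqslant2\mu_q\leqslant2\mu_u<C_jd$, and~\eqref{eq:cross} applies.
\end{proofclaim}

By symmetry we may assume that $q$ is low. Then $q\neq s$, so $q$ lies on $I_r$ at or after $s'$. Consider the forward search of stage $j$ with cap $d$.

\begin{claim}\label{cl:supply}
For some clean $\pi$, at least $\Gamma\ell_{s'}\mu_s/8$ intact rounds of this search start from vertices $x\notin Z$ that satisfy $\tau(x)>\theta(\pi)$ and reach $s'(\pi)$ in $H-U_{j+1}$.
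\end{claim}
\begin{proofclaim}
An undamaged vertex $x$ starts at least $\Gamma^8\rho_j(x)-C_j\ell(x)$ intact rounds. Also, a high vertex $x$ of a conflict $\pi'\succeq\pi$ satisfies $\tau(x)>\theta(\pi')\geqslant\theta(\pi)$.

Suppose first that $\rho_{j,s}\geqslant C_j\ell_s$. Apply Lemma~\ref{lem:walk}(a) to the walk with a single step at $s'$. It gives a clean $\pi$ such that $N^+_{s'}(\pi)$ contains at least $\ell_{s'}/(2\Gamma)$ clean conflicts $\pi'$. The vertices $s(\pi')$ are distinct, and each has an arc to $s'(\pi)$ outside $U_r$. Each of them starts at least $(\Gamma^8-2)\rho_{j,s}\geqslant\Gamma^7\mu_s$ intact rounds, which is enough.

Suppose now that $\rho_{j,s}<C_j\ell_s$, so that $\mu_s\leqslant2C_j\ell_s$. Take $p$, $\pi$ and the conflicts $\pi'$ witnessing that $j$ is left-good, and let $S$ be the set of the vertices $p(\pi')$. Then $\sum_{x\in S}\ell(x)\geqslant\ell_s\ell_{s'}/\Gamma^3$. By~\eqref{eq:open}, each $x\in S$ starts at least
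\[
\Gamma^8C_jw_j(x)-C_j\ell(x)\ \geqslant\ \Gamma^4C_j\ell(x)/4
\]
intact rounds. The total is at least $\Gamma C_j\ell_s\ell_{s'}/4\geqslant\Gamma\ell_{s'}\mu_s/8$.
\end{proofclaim}

Let $\pi$ be given by Claim~\ref{cl:supply} and let $v=q(\pi)$. Then $\tau(v)<\theta(\pi)$, and $s'(\pi)$ reaches $v$ along $I_r$, avoiding $U_{j+1}$. By Claim~\ref{cl:target} we may apply Lemma~\ref{lem:rounds} to $v$. With~\eqref{eq:deg}, it gives
\[
\Gamma\ell_{s'}\mu_s/8\ \leqslant\ d\cdot\deg_{F\cup B}(v)\ \leqslant\ 4\ell_{s'}\cdot2\mu_q\ \leqslant\ 8\ell_{s'}\mu_s .
\]
Thus $\Gamma\leqslant64$, which is false for large $\kappa$. This contradiction proves the lemma.
\end{proof}

\section{Almost linear vertex-kernel for \FAS{}}
\label{sec:kernel}

In this section, hidden constants may depend on both $\alpha$ and $\eps$.

\subsection{Computing an envelope}

\begin{lemma}\label{lem:envelope}
For all $\alpha$ and $0<\eps\leqslant1$ there is $\kappa_0$ with the following property. Given $D$, $\sigma$ and $\kappa=\max\{\kappa_0,|B|\}$, an envelope of size at most $\kappa^{1+\eps}$ can be computed in time $(\kappa+|V|)^{c}$, where $c$ is an absolute constant.
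\end{lemma}
\begin{proof}
Choose an integer $N\geqslant2$ such that $\eta=1/(N-1)\leqslant\eps/8$, and set
\[
q_j=N^{r-j}\quad(0\leqslant j\leqslant r),\qquad T=\lceil16q_0/\eps\rceil,\qquad\lambda=\lceil\kappa^{2/T}\rceil .
\]
Then $\sum_{h>j}q_h\leqslant\eta q_j$ and $\sum_hq_h\leqslant2q_0$. Let $P_i=B$ for $i\leqslant0$. For $i=1,\dots,T$, let $P_i$ be the output of the marking procedure on
\[
Y_j=P_{i-q_j},\qquad C_j=\lambda^{q_j}.
\]
Since $Y_r=P_{i-1}$, the sets $P_i$ are increasing. We show that $P_T$ is the required envelope.

We first bound the sizes. Unrolling~\eqref{eq:size} gives
\[
|P_i|\leqslant\Gamma^{O(1)}\Big(\kappa\lambda^{2q_0}+\sum_{j=0}^r|P_{i-q_j}|\,\lambda^{\eta q_j}\Big).
\]
A term of the sum with $i-q_j\leqslant0$ is at most $\kappa\lambda^{2q_0}$. As $T$ is a constant, induction on $i$ yields
\[
|P_i|\leqslant\Gamma^{O(1)}\kappa\lambda^{2q_0+\eta i}\leqslant\Gamma^{O(1)}\kappa^{1+4q_0/T+2\eta}\leqslant\kappa^{1+\eps/2+o(1)}\qquad(0\leqslant i\leqslant T).
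\]
For large $\kappa_0$ this is at most $\kappa^{1+\eps}$. The same induction shows that each call meets the requirement $|Y_j|,C_j\leqslant\kappa^2$. There are at most $\kappa^5$ rounds altogether, which gives the running time.

Now let $Z\subseteq V\setminus V(P_T)$ with $|Z|\leqslant1$, and let $F$ be a minimum feedback arc set of $D-Z$. We prove by induction that
\[
|F\setminus P_i|\leqslant\Gamma^{2i}\kappa\lambda^{-i}\qquad(0\leqslant i\leqslant T).
\]
For $i=0$ this follows from $|F|\leqslant|B|\leqslant\kappa$. Let $i\geqslant1$. For every $j$ we have $|F\setminus P_{i-q_j}|/\lambda^{q_j}\leqslant\Gamma^{2(i-1)}\kappa\lambda^{-i}$, by induction if $q_j\leqslant i$, and because $|F|\leqslant\kappa$ otherwise. Lemma~\ref{lem:main} then gives the bound for $i$. Finally $|F\setminus P_T|\leqslant\Gamma^{2T}/\kappa<1$ for large $\kappa_0$, so $F\subseteq P_T$.
\end{proof}

\subsection{Kernel size}

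To choose $\sigma$ we use the approximation algorithm of Even, Naor, Schieber and Sudan, which builds on a theorem of Seymour~\cite{Sey95}. Its ratio is $O(\log f\log\log f)$ when the optimum is $f$. The following weaker form is enough.

\begin{theorem}[\cite{ENSS98}]\label{thm:approx}
Given a digraph $D$ with $\fas(D)=f$, a feedback arc set of size $O(f\log^2(f+1))$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Fix $\alpha\geqslant1$ and $\eps>0$. Given a digraph $D$ of independence number at most $\alpha$, one can compute in deterministic polynomial time an induced subdigraph $D'$ with
\[
\fas(D')=\fas(D)\qquad\text{and}\qquad|V(D')|=O\big(\fas(D)^{1+\eps}\big).
\]
The degree of the polynomial does not depend on $\alpha$ or $\eps$. In particular, \FAS{} on digraphs of independence number at most $\alpha$ has a kernel with $O(k^{1+\eps})$ vertices.
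\end{theorem}
\begin{proof}
We may assume that $\eps\leqslant1$. If $D$ is acyclic, return the empty digraph. Otherwise let $f=\fas(D)\geqslant1$. Compute a feedback arc set by Theorem~\ref{thm:approx}, and let $\sigma$ be a topological ordering of the remaining digraph. Then $|B|=O(f\log^2(f+1))$. Lemma~\ref{lem:envelope}, applied with $\eps/2$, gives an envelope $P$ of size $O(f^{1+\eps})$.

If Rule~\ref{rule:delete} applies, apply it once and start again on the smaller digraph. By Lemma~\ref{lem:sound}, the optimum remains $f$. After at most $|V|$ iterations the rule no longer applies, and every vertex is in $V(P)$ or is separating. By Lemma~\ref{lem:separating}, the resulting digraph $D'$ has at most $\gamma f^{1+\eps}$ vertices, for a constant $\gamma=\gamma(\alpha,\eps)$.

On an instance $(D,k)$, return $(D',k)$ if $|V(D')|\leqslant\gamma k^{1+\eps}$. Otherwise $f>k$, and we return a directed triangle with parameter $0$.
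\end{proof}

The kernel is dense, but most of its arcs need not be stored.

\begin{corollary}\label{cor:bits}
For all fixed $\alpha$ and $\eps>0$, \FAS{} on digraphs of independence number at most $\alpha$ has a compression into $O(k^{1+\eps})$ bits.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:kernel} with $\eps/2$. Let $D=(V,A)$ be the final digraph and $P$ its envelope. We may assume that $|V|$ and $|P|$ are $O(k^{1+\eps/2})$, since otherwise the instance is negative. Let $G$ be the transitive reduction of $H-P$. Every minimum feedback arc set lies in $P$. Hence $(D,k)$ is positive if and only if the union of $G$ and $P\cap A$ can be made acyclic by deleting at most $k$ arcs of $P\cap A$. We output this instance.

It remains to count the arcs of $G$. An arc with an end in $V(P)$ that is not in $\Weak(\deg_P)$ is bypassed by a path of length two in $H-P$, so it is not in $G$. The out-neighbours in $G$ of a given vertex that lie outside $V(P)$ are pairwise non-adjacent. So $G$ has at most $|\Weak(\deg_P)|+\alpha|V|$ arcs. This is $O(k^{1+\eps/2})$ by Lemma~\ref{lem:weak}, and each arc takes $O(\log k)$ bits.
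\end{proof}

\section{Conclusion}

We have shown that \FAS{} has a uniformly polynomial kernel on digraphs of bounded independence number. Its number of vertices is within a factor $O(k^\eps)$ of the linear bound of~\cite{BFG+11,PPT11} for tournaments. For induced subdigraphs with the same optimum, the exponent cannot go below $1$. Indeed, take $k$ directed triangles in a row, with all other arcs oriented from earlier to later triangles. Deleting any of the $3k$ vertices of this tournament lowers the optimum.

Some questions remain. Is there a kernel with $O(k)$ vertices for each fixed $\alpha$, or at least for $\alpha=2$? The constants in our proof grow very quickly with $\alpha$ and $1/\eps$, and we do not know whether there is a kernel of size polynomial in $k+\alpha$. Finally, Lochet et al.~\cite{LLM+20} also give a polynomial kernel on the same digraphs for deleting arcs so as to destroy all odd directed cycles. It would be interesting to know whether that kernel can be made uniformly polynomial too.

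\end{document}
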